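\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\proc}{\mathsf{proc}}
\newcommand{\msg}{\mathsf{msg}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\nx}{\mathsf{next}}
\newcommand{\pr}{\mathsf{prev}}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\good}{\mathsf{good}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\pth}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

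\begin{document}

\title[A Short Proof for PDL with Converse and Repeat]{Bounded Model
  Checking of PDL with Converse and Repeat: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Mennicke proved that satisfiability and model checking of CRPDL,
  propositional dynamic logic with converse and repeat, are
  PSPACE-complete over existentially bounded message sequence charts,
  finite or infinite. His argument passes through several kinds of
  alternating automata, parity games, and the elimination of
  alternation. We give a short direct proof. Both problems reduce, by
  substitution, to the satisfiability of a formula over infinite
  words. There, every modality asks whether a vertex of a graph of
  bounded width starts a path with infinitely many marked edges. We
  guess all the answers and check them by a local recurrence and one
  equation on the loop of a lasso. Apart from the translation of
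  regular expressions into finite automata, the upper bound uses only
  the theorems of Ramsey and Savitch.
\end{abstract}

\maketitle

\section{Introduction}

A communicating finite-state machine (CFM) \cite{BZ83} describes
finitely many processes that exchange messages over FIFO channels. Its
executions are message sequence charts (MSCs). Since the channels are
unbounded, even emptiness is undecidable for these machines. One
regains decidability by looking only at existentially $B$-bounded
MSCs, those that have some schedule in which no channel ever holds
more than $B$ messages.

Bollig, Kuske, and Meinecke \cite{BKM10} adapted propositional dynamic
logic (PDL) \cite{FL79} to MSCs and showed that model checking over
existentially bounded MSCs is PSPACE-complete. In their logic, a path
runs either forward or backward. Mennicke \cite{Men13} extended the
result to CRPDL, where a path may change its direction (converse) and
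where one may ask for a path expression to be iterated forever
(repeat). His proof translates formulas into alternating parity
automata that walk on MSCs, and it handles negation by the determinacy
of parity games. These automata are turned into two-way alternating
word automata, first with a parity condition and then with a B\"uchi
condition. Finally, alternation and backward moves are removed by
adapting constructions of Dax and Klaedtke \cite{DK08} and of Vardi
\cite{Var88}.

In this paper, we prove Mennicke's theorems on satisfiability and model
checking (Theorems~\ref{thm:sat} and~\ref{thm:mc} below) without
alternating automata, games, or the complementation of any automaton.
Process and message edges can be defined by path expressions on a
linearization, so it suffices to treat formulas over infinite words. A
formula and a word give rise to one graph on $\N\times Q$, where $Q$ is
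small, and a subformula $\pth{\pi}\alpha$ or $\pth{\pi}^\omega$ holds
iff a certain vertex of this graph starts a path with infinitely many
marked edges. We guess the set of these vertices layer by layer.
Summarizing the part of the graph to the left of each layer makes all
edges point to the right, and then the guess can be checked
\emph{exactly} on the loop of a lasso. Because the check is an
equation, it verifies positive and negative claims together. Neither
negation nor the nesting of modalities needs a construction of its own.

The ingredients are classical, and our contribution is only the way in
which they are combined. Guessing the truth values of subformulas and
searching for a lasso is the method of Sistla and Clarke \cite{SC85}
for LTL. Our summaries are a version of Shepherdson's tables
\cite{She59}; two-way automata on infinite words were treated in
\cite{Pec85,Var88}. The use of Ramsey's theorem goes back to B\"uchi
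\cite{Buc62}. Closest to our argument is the work of Sistla, Vardi, and
Wolper \cite{SVW87}, who derive from it an exponential complementation
of B\"uchi automata and a PSPACE bound for temporal logic with one-way
automata as connectives. Over words, PSPACE bounds are also known for
rich logics with backward moves \cite{KPV01,SL10}, so we claim no
novelty for the statement of Theorem~\ref{thm:words}. Those bounds are
obtained through two-way alternating automata, and we do not use them.
Numbering messages modulo $B$ is standard \cite{GKM06,Men13}, and
interpreting finite MSCs in trees in order to decide PDL is the
approach of \cite{AGN14,BG19}.

\medskip\noindent\textbf{Outline.}
Sect.~\ref{sec:prelim} fixes the definitions and lists the results that
we quote. Sect.~\ref{sec:strips} removes backward edges from graphs of
bounded width. In Sect.~\ref{sec:words}, this yields a polynomial-space
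algorithm for CRPDL over words. Satisfiability and model checking over
MSCs follow in Sect.~\ref{sec:sat} and Sect.~\ref{sec:mc}.

\section{Preliminaries}\label{sec:prelim}

Let $\N=\{0,1,\ldots\}$, and let $\PP=\{1,\ldots,|\PP|\}$ be a set of
at least two \emph{processes}. A \emph{channel} is a pair $(p,q)$ of
distinct processes. The \emph{actions} of $p$ form the set
$\Sigma_p=\{p!q,\,p?q\mid q\neq p\}$, where $p!q$ sends a message to
$q$ and $p?q$ receives one from $q$. We put
$\Sigma=\bigcup_p\Sigma_p$. As in \cite{Men13}, the set $\PP$ is fixed,
although our upper bounds do not depend on this.

\subsection{Message Sequence Charts}

\begin{defi}
  An \emph{MSC} $M$ consists of a set $V$ of \emph{events}, a labeling
  $\lambda\colon V\to\Sigma$, and a linear order $\preceq_p$ on each
  set $V_p=\lambda^{-1}(\Sigma_p)$. We require that every $V_p$ is
  non-empty and either finite or ordered like $\N$ and that, for every
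  channel $(p,q)$, the labels $p!q$ and $q?p$ occur equally often. The
  relation $\proc$ links each event to its direct successor on the same
  process. The relation $\msg$ links the $j$-th event labeled $p!q$ to
  the $j$-th event labeled $q?p$.

  A \emph{linearization} of $M$ is an enumeration of $V$, finite or of
  length $\omega$, that lists $v$ before $v'$ whenever
  $(v,v')\in\proc\cup\msg$. It is \emph{$B$-bounded} if, in every prefix
  and for every channel $(p,q)$, the number of labels $p!q$ exceeds the
  number of labels $q?p$ by at most $B$. If such a linearization exists,
  $M$ is \emph{existentially $B$-bounded}.
\end{defi}

\subsection{Propositional Dynamic Logic with Converse and Repeat}

We interpret the logic in two kinds of structures. In an MSC, the
\emph{points} are the events, the \emph{atoms} are the actions, and the
\emph{directions} are the relations $\proc$, $\proc^{-1}$, $\msg$,
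$\msg^{-1}$, and the identity $\id$. In a word
$w=w_0w_1\ldots\in\Gamma^\omega$, the points are the positions
$i\in\N$, the atoms are the letters of $\Gamma$, and the directions are
$\nx=\{(i,i+1)\mid i\in\N\}$, its inverse $\pr$, and $\id$.

\begin{defi}
  With $a$ ranging over atoms and $D$ over directions, \emph{local
  formulas} and \emph{path expressions} are given by
  \[
    \alpha::=a\mid\neg\alpha\mid\pth{\pi}\alpha\mid\pth{\pi}^\omega,
    \qquad
    \pi::=D\mid\{\alpha\}\mid\pi;\pi\mid\pi+\pi\mid\pi^\ast .
  \]
  A path expression denotes a binary relation $\sem{\pi}$ on points: a
  direction denotes itself, the \emph{test} $\{\alpha\}$ denotes the
  identity on the points satisfying $\alpha$, and the three operators
  denote composition, union, and reflexive transitive closure. A point
  $v$ satisfies
  \begin{itemize}
  \item $a$ if it is labeled $a$, and $\neg\alpha$ if it does not
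    satisfy $\alpha$,
  \item $\pth{\pi}\alpha$ if some $v'$ with $(v,v')\in\sem{\pi}$
    satisfies $\alpha$,
  \item $\pth{\pi}^\omega$ if there are points $v=v_0,v_1,v_2,\ldots$,
    not necessarily distinct, with $(v_j,v_{j+1})\in\sem{\pi}$ for all
    $j$.
  \end{itemize}
  Formulas of the last two forms are called \emph{modal}. \emph{Global
  formulas} over MSCs are built with $\land$ and $\lor$ from
  $\EE\alpha$ (some event satisfies $\alpha$) and $\AAA\alpha$ (all
  events do). The size of a formula is its length.
\end{defi}

Subformulas include the formulas inside tests. For local formulas,
$\alpha\land\beta$ stands for $\pth{\{\alpha\}}\beta$; from this we get
$\lor$ and $\true$ as usual. A set of atoms, used as a formula, stands
for the disjunction of its elements ($\neg\true$ if it is empty).

\subsection{Classical Results}

We rely on four facts, the last one only for the lower bound.
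\begin{enumerate}[(F1)]
\item A regular expression can be translated in polynomial time into an
  equivalent nondeterministic finite automaton with
  $\varepsilon$-transitions, one initial state, and one final state
  \cite{Tho68}.
\item If the pairs $m<n$ of natural numbers are colored with finitely
  many colors, then all pairs from some infinite set have the same color
  \cite{Ram30}.
\item Nondeterministic polynomial space equals PSPACE \cite{Sav70}.
\item It is PSPACE-hard to decide whether a regular expression $r$ over
  $\{a,b\}$ satisfies $L(r)\neq\{a,b\}^\ast$ (\cite{SM73}; see
  \cite[Problem AL9]{GJ79}).
\end{enumerate}

\section{Elimination of Backward Moves}\label{sec:strips}

This section is about graphs only. In a \emph{marked graph}, an edge is
a triple $(u,b,v)$ with $b\in\{0,1\}$, and it is \emph{marked} if
$b=1$. Paths may repeat vertices and edges. The \emph{mark} of a finite
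path is $1$ if it uses a marked edge and $0$ otherwise. An infinite path
is \emph{good} if it uses marked edges infinitely often, and a vertex is
\emph{good} if a good path starts in it. In a finite graph, a vertex is
good iff it reaches a cycle with a marked edge, which can be tested in
polynomial time.

Let $Q$ be a finite set with a distinguished element $\top$.

\begin{defi}
  A \emph{tile} is a set
  $T\subseteq Q\times\{-1,0,1\}\times\{0,1\}\times Q$ that contains
  $(\top,1,1,\top)$ and no other tuple beginning with $\top$. The
  \emph{strip} of a sequence $T_0T_1\ldots$ of tiles is the marked graph
  on $\N\times Q$ with the edges
  \[
    \big((i,x),\,b,\,(i+d,y)\big)\qquad
    \text{for $(x,d,b,y)\in T_i$ and $i+d\geq0$.}
  \]
  Its \emph{layer} $i$ is $\{i\}\times Q$, and its \emph{good sets} are
  $Y_i=\{x\mid (i,x)\text{ is good}\}$.
\end{defi}

A \emph{profile} is a set $R\subseteq Q\times\{0,1\}\times Q$, that is,
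a marked graph on $Q$. We write $\good(R)$ for its set of good vertices.
For profiles $R,R'$ and $X\subseteq Q$, let
\begin{align*}
  RR'&=\{(x,\max(b,b'),z)\mid (x,b,y)\in R\text{ and }(y,b',z)\in R'
  \text{ for some }y\},\\
  \pre(R,X)&=\{x\mid (x,b,y)\in R\text{ for some $b$ and some }y\in X\}.
\end{align*}

\begin{defi}\label{def:summary}
  The \emph{summary} of a strip at layer $i$ is the profile $R_i$ that
  consists of
  \begin{itemize}
  \item the triples $(x,b,y)$ such that some path with mark $b$ leads
    from $(i,x)$ to $(i+1,y)$ and stays in the layers $\leq i$ until its
    last vertex, and
  \item the triples $(x,1,\top)$ such that some good path from $(i,x)$
    stays in the layers $\leq i$.
  \end{itemize}
  In both cases, the path is a \emph{witness} of the triple. We set
  $R_{-1}=\emptyset$.
\end{defi}

Given a profile $R$ and a tile $T$, consider the finite marked graph on
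$\{-1,0,1\}\times Q$ with the edges $((-1,x),b,(0,y))$ for
$(x,b,y)\in R$ and $((0,x),b,(d,y))$ for $(x,d,b,y)\in T$. Let
$R\triangleright T$ be its summary at layer $0$, defined by the same two
clauses. It can be computed in polynomial time by graph search.

\begin{thm}\label{thm:strips}
  The tiles $T_i$, the summaries $R_i$, and the good sets $Y_i$ of any
  strip have the following properties.
  \begin{enumerate}[\upshape(a)]
  \item $R_i=R_{i-1}\triangleright T_i$ for all $i\in\N$.
  \item $Y_i=\pre(R_i,Y_{i+1})$ for all $i\in\N$.
  \item If $n_0<n_1<\ldots$ and $R_{n_k}\cdots R_{n_{k+1}-1}=U$ for all
    $k$, then $Y_{n_k}=\good(U)$ for all $k$.
  \end{enumerate}
\end{thm}

\begin{proof}
  (a) Let $G$ be the finite graph defining $R_{i-1}\triangleright T_i$,
  with its layers renamed to $i-1$, $i$, $i+1$. If $i=0$, the vertices
  of layer $-1$ have no outgoing edges and so lie on no witness; the
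  claim follows. Let $i>0$.

  Take a witness in the strip of a triple from $R_i$. It consists of
  edges leaving layer $i$ and of \emph{excursions}, which begin in layer
  $i-1$ and last until the next visit to layer $i$, or forever. A finite
  excursion witnesses a triple of $R_{i-1}$, and we replace it by the
  corresponding edge of $G$, which has the same mark. If there is an
  infinite excursion, say from $(i-1,z)$, then the witness is a good
  path and its triple has the form $(x,1,\top)$. The excursion is good
  as well, so $(z,1,\top)\in R_{i-1}$, and we replace it by the two
  edges $(i-1,z)\to(i,\top)\to(i+1,\top)$. In either case we obtain a
  witness in $G$ of the same triple.

  Conversely, take a witness in $G$ starting in $(i,x)$, and replace
  each edge leaving layer $i-1$ by a witness of the corresponding triple
  of $R_{i-1}$. If all these are finite, we obtain a witness in the
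  strip of the same triple. Otherwise, we stop with the first infinite
  one and obtain a witness of $(x,1,\top)$. This is again the same
  triple: the last edge replaced leads to $(i,\top)$, from where the
  witness in $G$ can only end with the marked edge to $(i+1,\top)$.

  (b) and (c). Call a sequence of triples $(x_j,b_j,x_{j+1})\in R_j$,
  $j\geq i$, a \emph{thread} from $(i,x_i)$ if $b_j=1$ for infinitely
  many $j$. We claim that a vertex is good iff a thread starts in it.

  Cut a good path from $(i,x)$ at its first visits to the layers
  $i+1,i+2,\ldots$. If it visits all of them, the pieces witness the
  triples of a thread. If $j$ is the highest layer visited, the last
  piece witnesses a triple $(x_j,1,\top)\in R_j$, and we complete the
  thread by repeating $(\top,1,\top)$. Conversely, given a thread,
  concatenate witnesses of its triples, stopping with the first infinite
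  witness if there is one. The result is a good path.

  Now (b) follows by removing or adding the first triple of a thread.
  For (c), group the triples of a thread from $(n_k,x)$ into the blocks
  between $n_k,n_{k+1},\ldots$. This gives a good path from $x$ in $U$,
  and every good path from $x$ in $U$ expands to such a thread.
\end{proof}

\section{CRPDL over Words}\label{sec:words}

The following theorem is the core of the upper bound. Its proof occupies
this section.

\begin{thm}\label{thm:words}
  The following problem is in PSPACE:
  \begin{quote}
    Input: a finite alphabet $\Gamma$ and a local formula $\psi$ for
    words over $\Gamma$

    \noindent Question: Is there $w\in\Gamma^\omega$ with
    $w,0\models\psi$?
  \end{quote}
\end{thm}

\subsection{Construction}

Replacing $\psi$ by $\pth{\id}\psi$, we may assume that $\psi$ is modal.
We read a path expression as a regular expression whose letters are
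directions and tests. For every modal subformula $\beta$ of $\psi$, fact
(F1) provides an automaton $N_\beta$, with initial state $\iota_\beta$
and final state $f_\beta$, for the expression
\[
  \pi_\beta=\begin{cases}
    \pi;\{\alpha\}&\text{if }\beta=\pth{\pi}\alpha,\\
    \pi&\text{if }\beta=\pth{\pi}^\omega.
  \end{cases}
\]
We relabel $\varepsilon$-transitions by $\id$. Let $Q$ be the disjoint
union of $\{\top\}$ and the state sets of these automata. Its size is
polynomial in that of $\psi$.

A \emph{valuation} $\nu$ assigns a truth value to every subformula of
$\psi$. The tile $T(\nu)$ consists of $(\top,1,1,\top)$ and, for every
modal subformula $\beta$, of the tuples
\begin{itemize}
\item $(x,d,0,y)$ for each transition of $N_\beta$ from $x$ to $y$
  labeled $\pr$, $\id$, or $\nx$, where $d$ is $-1$, $0$, or $1$,
  respectively,
\item $(x,0,0,y)$ for each transition of $N_\beta$ from $x$ to $y$
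  labeled $\{\alpha\}$ with $\nu(\alpha)$ true,
\item $(f_\beta,0,0,\top)$ if $\beta=\pth{\pi}\alpha$, and
  $(f_\beta,0,1,\iota_\beta)$ if $\beta=\pth{\pi}^\omega$.
\end{itemize}

A letter $\gamma\in\Gamma$ and a set $X\subseteq Q$ determine a
valuation $\nu_{\gamma,X}$: the only true atom is $\gamma$, a modal
formula $\beta$ is true iff $\iota_\beta\in X$, and $\neg\alpha$ is true
iff $\alpha$ is false. We write $T(\gamma,X)$ for $T(\nu_{\gamma,X})$.

\begin{defi}
  A sequence $X_0,X_1,\ldots\subseteq Q$ is \emph{consistent} with
  $w\in\Gamma^\omega$ if it is the sequence of good sets of the strip of
  $T(w_0,X_0)\,T(w_1,X_1)\ldots$.
\end{defi}

\subsection{Correctness}

\begin{lem}\label{lem:modal}
  Let $w\in\Gamma^\omega$, let $\nu_0,\nu_1,\ldots$ be valuations, and
  let $\beta$ be a modal subformula of $\psi$. Suppose that, for all
  $i$, the valuation $\nu_i$ gives every proper subformula of $\beta$
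  its truth value at position $i$ of $w$. Then $w,i\models\beta$ iff
  $(i,\iota_\beta)$ is good in the strip of $T(\nu_0)T(\nu_1)\ldots$.
\end{lem}

\begin{proof}
  The relation $\sem{\pi_\beta}$ is the union of the relations
  $\sem{e_1;\ldots;e_k}$ over all words $e_1\ldots e_k$ accepted by
  $N_\beta$. As all tests are evaluated correctly,
  $(i,j)\in\sem{\pi_\beta}$ therefore holds iff the edges stemming from
  transitions of $N_\beta$ contain a path from $(i,\iota_\beta)$ to
  $(j,f_\beta)$. None of these edges is marked.

  If $\beta=\pth{\pi}\alpha$, then $(i,\iota_\beta)$ is good iff it
  reaches a vertex $(j,\top)$, and hence iff it reaches a vertex
  $(j,f_\beta)$. If $\beta=\pth{\pi}^\omega$, then the good paths from
  $(i,\iota_\beta)$ are the infinite concatenations of paths as above,
  each followed by the marked edge from $(j,f_\beta)$ to
  $(j,\iota_\beta)$. In both cases, this is the semantics of $\beta$.
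\end{proof}

\begin{lem}\label{lem:consistent}
  We have $w,0\models\psi$ iff some sequence $X_0,X_1,\ldots$ with
  $\iota_\psi\in X_0$ is consistent with $w$.
\end{lem}

\begin{proof}
  Let $w,0\models\psi$. Let $\nu_i$ give every subformula its truth
  value at position $i$, and let $X_0,X_1,\ldots$ be the good sets of
  the strip of $T(\nu_0)T(\nu_1)\ldots$. By Lemma~\ref{lem:modal},
  $\iota_\beta\in X_i$ iff $w,i\models\beta$. Thus $\iota_\psi\in X_0$
  and $\nu_{w_i,X_i}=\nu_i$, so the sequence is consistent with $w$.

  Conversely, let the sequence be consistent with $w$. By induction on
  the subformula $\alpha$, the value $\nu_{w_i,X_i}(\alpha)$ is the
  truth value of $\alpha$ at $i$, for all $i$. This is clear for atoms
  and negations, and for modal formulas it follows from consistency and
  Lemma~\ref{lem:modal}. Hence $\iota_\psi\in X_0$ implies
  $w,0\models\psi$.
\end{proof}

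\subsection{The Decision Procedure}

\begin{defi}
  A \emph{configuration} is a pair $(R,X)$ of a profile and a subset of
  $Q$. There is a \emph{step} from $(R,X)$ to $(R',X')$ with letter
  $\gamma$ if
  \[
    R'=R\triangleright T(\gamma,X)\qquad\text{and}\qquad X=\pre(R',X').
  \]
  A \emph{lasso} is a sequence $c_0,\ldots,c_n$ of configurations
  $c_i=(R_{i-1},X_i)$, joined by steps, together with an index $m<n$
  such that
  \[
    R_{-1}=\emptyset,\qquad \iota_\psi\in X_0,\qquad c_m=c_n,\qquad
    X_m=\good(R_m\cdots R_{n-1}).
  \]
\end{defi}

\begin{exa}
  Steps alone can be fooled in both directions. Take
  $Q=\{\iota,f,\top\}$ and the obvious automata. For
  $\pth{\nx^\ast}a$ on the word $b^\omega$, every summary equals
  $R=\{(\iota,0,\iota),(f,1,\top),(\top,1,\top)\}$, and the set $X=Q$
  satisfies $X=\pre(R,X)$ although the formula is false. For
  $\pth{\nx}^\omega$, every summary equals
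  $R=\{(\iota,0,f),(f,1,f),(\top,1,\top)\}$, and $X=\{\top\}$ satisfies
  $X=\pre(R,X)$ although the formula is true. The equation $X=\good(R)$
  rejects both guesses.
\end{exa}

\begin{prop}\label{prop:lasso}
  There is $w\in\Gamma^\omega$ with $w,0\models\psi$ iff there is a
  lasso.
\end{prop}

\begin{proof}
  Let $w,0\models\psi$, and choose $X_0,X_1,\ldots$ by
  Lemma~\ref{lem:consistent}. Let $R_i$ be the summaries of the strip of
  $T(w_0,X_0)\,T(w_1,X_1)\ldots$, and put $c_i=(R_{i-1},X_i)$. By
  Theorem~\ref{thm:strips}(a) and (b), there is a step from $c_i$ to
  $c_{i+1}$ for every $i$. Color the pair $m<n$ with
  $(c_m,\,R_m\cdots R_{n-1})$. By (F2), there are $n_0<n_1<\ldots$ all
  of whose pairs have the same color $(c,U)$. Then $c_{n_0}=c_{n_1}$,
  and $X_{n_0}=\good(U)$ by Theorem~\ref{thm:strips}(c). So
  $c_0,\ldots,c_{n_1}$ with the index $n_0$ is a lasso.

  Conversely, take a lasso and repeat its steps from $c_m$ to $c_n$
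  forever. We obtain configurations $(R_{i-1},X_i)$ and letters $w_i$
  for all $i\in\N$. Let $Y_0,Y_1,\ldots$ be the good sets of the strip
  of $T(w_0,X_0)\,T(w_1,X_1)\ldots$. By Theorem~\ref{thm:strips}(a) and
  induction, the $R_i$ are the summaries of this strip. With
  $n_k=m+k(n-m)$, Theorem~\ref{thm:strips}(c) gives
  \[
    Y_{n_k}=\good(R_m\cdots R_{n-1})=X_m=X_{n_k}\qquad\text{for all }k.
  \]
  Moreover, $X_i=\pre(R_i,X_{i+1})$ by the definition of a step, and
  $Y_i=\pre(R_i,Y_{i+1})$ by Theorem~\ref{thm:strips}(b). Downward
  induction from any $n_k\geq i$ yields $X_i=Y_i$. Hence
  $X_0,X_1,\ldots$ is consistent with $w$, and $w,0\models\psi$ by
  Lemma~\ref{lem:consistent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
  We guess a lasso step by step, starting from a configuration
  $(\emptyset,X_0)$ with $\iota_\psi\in X_0$ and keeping only the
  current configuration. At some point we store it as $c_m$, and from
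  then on we also maintain the product $U$ of the profiles computed in
  the subsequent steps. We accept if, after at least one more step, the
  current configuration is $c_m$ again and $X_m=\good(U)$.
  Configurations and profiles take $O(|Q|^2)$ bits, and all operations
  on them take polynomial time. The theorem follows from
  Prop.~\ref{prop:lasso} and (F3).
\end{proof}

\section{The Satisfiability Problem}\label{sec:sat}

We now turn to MSCs and prove the main theorem of \cite[Sect.~6]{Men13}.

\begin{thm}\label{thm:sat}
  The following problem is PSPACE-complete:
  \begin{quote}
    Input: $B\in\N$ in unary and a global CRPDL formula $\varphi$

    \noindent Question: Does some existentially $B$-bounded MSC satisfy
    $\varphi$?
  \end{quote}
\end{thm}

With a view to model checking, we prove the upper bound for MSCs with
richer labels. Let $\Lambda$ be a non-empty finite set with a map
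$\act\colon\Lambda\to\Sigma$. A \emph{$\Lambda$-MSC} is an MSC with a
labeling $\ell\colon V\to\Lambda$ such that $\act\circ\ell=\lambda$, and
formulas over $\Lambda$ use the elements of $\Lambda$ as atoms. Ordinary
MSCs are the case $\Lambda=\Sigma$. Since every MSC contains a message,
none is existentially $0$-bounded, and we assume $B\geq1$.

\subsection{From MSCs to Words}

Let $\Gamma=(\Lambda\times\{0,\ldots,B-1\})\cup\{\#\}$. The letter
$(a,k)$ has the \emph{label} $a$, the \emph{action} $\act(a)$, and the
\emph{tag} $k$. The blank $\#$ serves to pad finite words. Let
$\Gamma_p$ be the set of letters with an action from $\Sigma_p$. For a
channel $(p,q)$ and a tag $k$, the letters with tag $k$ and action $p!q$
or $q?p$ form a \emph{slot} $K$, which splits into its sends $K^!$ and
its receives $K^?$. The \emph{projection} of a word to a set of letters
is obtained by erasing all other letters.

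\begin{defi}
  A word $w\in\Gamma^\omega$ is a \emph{code} if
  \begin{enumerate}[(C1)]
  \item for every action, the successive letters of $w$ with this action
    have the tags $0,1,2,\ldots$ modulo $B$,
  \item for every slot $K$, the projection of $w$ to $K$ lies in
    $(K^!K^?)^\ast\cup(K^!K^?)^\omega$, and
  \item for every process $p$, some letter of $\Gamma_p$ occurs in $w$.
  \end{enumerate}
\end{defi}

\begin{lem}\label{lem:codes}
  The non-blank positions of a code $w$, with their labels, form a
  $B$-bounded linearization of a $\Lambda$-MSC $M_w$, in which every
  send is linked by $\msg$ to the next position of its slot. Up to
  isomorphism, every existentially $B$-bounded $\Lambda$-MSC is of the
  form $M_w$.
\end{lem}

\begin{proof}
  Let $w$ satisfy (C1). For a channel $(p,q)$, let $s_0<s_1<\ldots$ be
  the positions with action $p!q$ and $r_0<r_1<\ldots$ those with action
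  $q?p$. Both $s_j$ and $r_j$ have the tag $j\bmod B$. For the slot with
  tag $k$, condition (C2) thus says that its positions come in the order
  $s_k<r_k<s_{k+B}<r_{k+B}<\ldots$ and do not end with a send. For all
  tags together, this means that
  \begin{enumerate}[(i)]
  \item $s_j$ exists iff $r_j$ exists, and then $s_j<r_j$, and
  \item $r_j<s_{j+B}$ whenever $s_{j+B}$ exists.
  \end{enumerate}
  Now (C3) and (i), for all channels, say precisely that the non-blank
  positions linearize an MSC, whose messages are the pairs $(s_j,r_j)$.
  Given this, (ii) says precisely that the linearization is $B$-bounded,
  because the prefix ending in $s_{j+B}$ contains $j+B+1$ sends on the
  channel. This proves the first claim. For the second, tag a
  $B$-bounded linearization as prescribed by (C1) and, if it is finite,
  append $\#^\omega$. By the same equivalences, the result is a code.
\end{proof}

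\begin{prop}\label{prop:upper}
  Given $\Lambda$ with its map $\act$, a bound $B$ in unary, and a
  global formula $\varphi$ over $\Lambda$, one can decide in polynomial
  space whether some existentially $B$-bounded $\Lambda$-MSC satisfies
  $\varphi$.
\end{prop}

\begin{proof}
  We write $\Diamond\alpha$ for $\pth{\nx^\ast}\alpha$. For
  $K\subseteq\Gamma$, the expressions
  \[
    \nx_K=\nx;(\{\neg K\};\nx)^\ast;\{K\}\qquad\text{and}\qquad
    \pr_K=\pr;(\{\neg K\};\pr)^\ast;\{K\}
  \]
  lead to the nearest later, respectively earlier, position with a
  letter from $K$.

  First, we define the set of codes. For $I,L\subseteq K$ and
  $J\subseteq K^2$, the formula
  \[
    \neg\pth{(\{\neg K\};\nx)^\ast}(K\setminus I)
    \;\land\!\!\bigwedge_{(\gamma,\gamma')\in K^2\setminus J}\!\!
    \neg\Diamond\big(\gamma\land\pth{\nx_K}\gamma'\big)
    \;\land\;
    \neg\Diamond\big((K\setminus L)\land\neg\pth{\nx_K}\true\big)
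  \]
  holds at position $0$ iff, in the projection to $K$, the first letter
  (if any) lies in $I$, all pairs of consecutive letters lie in $J$, and
  the last letter (if any) lies in $L$. Condition (C1) has this form for
  each action: $K=L$ is the set of letters with that action, $I$ asks
  for the tag $0$, and $J$ increments the tag modulo $B$. So has (C2)
  for each slot $K$, with $I=K^!$, $L=K^?$, and
  $J=(K^!\times K^?)\cup(K^?\times K^!)$. Condition (C3) is
  $\bigwedge_p\Diamond\Gamma_p$. Let $\mathsf{code}$ be the conjunction
  of all these formulas.

  Next, we translate $\varphi$. In a local formula $\alpha$, replace
  each atom $a$ by the set of letters with label $a$, keep $\id$, and
  substitute
  \begin{align*}
    \proc&\mapsto\textstyle\sum_p\{\Gamma_p\};\nx_{\Gamma_p},&
    \msg&\mapsto\textstyle\sum_K\{K^!\};\nx_K,\\
    \proc^{-1}&\mapsto\textstyle\sum_p\{\Gamma_p\};\pr_{\Gamma_p},&
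    \msg^{-1}&\mapsto\textstyle\sum_K\{K^?\};\pr_K,
  \end{align*}
  where $K$ ranges over the slots. Call the result $\hat\alpha$. By
  Lemma~\ref{lem:codes}, these four expressions define on a code $w$
  exactly the corresponding relations of $M_w$. By induction on formulas
  and path expressions, $\hat\alpha$ therefore holds at a non-blank
  position of $w$ iff $\alpha$ holds at that event of $M_w$. Let
  $\hat\varphi$ result from $\varphi$ by replacing $\EE\alpha$ with
  $\Diamond(\neg\#\land\hat\alpha)$ and $\AAA\alpha$ with
  $\neg\Diamond(\neg\#\land\neg\hat\alpha)$. Then
  $w,0\models\mathsf{code}\land\hat\varphi$ iff $w$ is a code and
  $M_w\models\varphi$.

  As $B$ is unary, $\Gamma$ and $\mathsf{code}\land\hat\varphi$ can be
  computed in polynomial time. Lemma~\ref{lem:codes} and
  Theorem~\ref{thm:words} complete the proof.
\end{proof}

\subsection{The Lower Bound}

\begin{lem}\label{lem:lower}
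  From a regular expression $r$ over $\{a,b\}$, one can compute in
  polynomial time a global formula $\varphi_r$ with the following
  properties. If $L(r)=\{a,b\}^\ast$, then $\varphi_r$ has no model.
  Otherwise, it has an existentially $1$-bounded model in which every
  process is infinite.
\end{lem}

\begin{proof}
  Obtain $\pi_r$ from $r$ by replacing $a$ with $\proc^{-1};\{1!2\}$ and
  $b$ with $\proc^{-1};\{\neg\,1!2\}$ (and $\varepsilon$ with $\id$, and
  $\emptyset$ with $\{\neg\true\}$). Let
  \[
    \varphi_r=\EE\big(\Sigma_1\land
    \neg\pth{\pi_r}\neg\pth{\proc^{-1}}\true\big).
  \]
  For an event $v$ of process $1$, read the earlier events of this
  process backward, writing $a$ for the action $1!2$ and $b$ for any
  other action. Call this word $u(v)$. Then $\varphi_r$ says that
  $u(v)\notin L(r)$ for some $v$, which proves the first property.

  Now let $u\notin L(r)$. Take an infinite word over $\{a,b\}$ that
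  begins with the reversal of $u$. Replace each $a$ by $(1!2)(2?1)$ and
  each $b$ by $(2!1)(1?2)$, and after each such block insert
  $(2!p)(p?2)$ for all $p\geq3$. The result is a $1$-bounded
  linearization of an MSC whose processes are all infinite, and the
  $(|u|+1)$-th event $v$ of process $1$ has $u(v)=u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
  Membership in PSPACE is Prop.~\ref{prop:upper} for $\Lambda=\Sigma$.
  Hardness, already for $B=1$, follows from Lemma~\ref{lem:lower} and
  (F4).
\end{proof}

\section{The Model Checking Problem}\label{sec:mc}

It remains to observe that the runs of a CFM can be described in the
logic.

\begin{defi}
  A \emph{CFM} $\Cc$ has a finite set $H$ of \emph{message contents}
  and, for every process $p$, a finite set $S_p$ of states, an initial
  state $\iota_p\in S_p$, and a set
  $\Lambda_p\subseteq S_p\times\Sigma_p\times H\times S_p$ of
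  transitions. It also has a set $F\subseteq\prod_pS_p$ of final states.
  The components of a transition are its \emph{source}, \emph{action},
  \emph{content}, and \emph{target}.

  A \emph{run} on an MSC labels each event $v$ with a transition whose
  action is $\lambda(v)$ such that the first event of each process $p$
  has the source $\iota_p$, the target of $v$ is the source of $v'$
  whenever $(v,v')\in\proc$, and $v$ and $v'$ have the same content
  whenever $(v,v')\in\msg$. The run is \emph{accepting} if there is
  $(f_p)_p\in F$ such that, for all $p$ and $v\in V_p$, some
  $v'\succeq_p v$ has the target $f_p$. The MSCs with an accepting run
  form the language $L(\Cc)$.
\end{defi}

In \cite{BKM10,Men13}, a run is given by the targets and the contents
alone, which amounts to the same. Our acceptance condition is that of
\cite{BKM10}. The one printed in \cite{Men13} has $v'\succ_p v$ in place
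of $v'\succeq_p v$, which forces all processes to be infinite. The proof
below covers both versions.

\begin{thm}\label{thm:mc}
  The following problem is PSPACE-complete:
  \begin{quote}
    Input: $B\in\N$ in unary, a CFM $\Cc$, and a global CRPDL formula
    $\varphi$

    \noindent Question: Does some existentially $B$-bounded MSC from
    $L(\Cc)$ satisfy $\varphi$?
  \end{quote}
\end{thm}

\begin{proof}
  Let $\Lambda=\bigcup_p\Lambda_p$, and let $\act$ map a transition to
  its action. If $\Lambda$ or $F$ is empty, the answer is negative.
  Otherwise, let $I$ be the set of transitions whose source is the
  initial state of their process, and let $\Lambda_{p,s}$ be the set of
  transitions from $\Lambda_p$ with target $s$. The labeling of a
  $\Lambda$-MSC is an accepting run iff it satisfies all of the
  following formulas:
  \begin{itemize}
  \item $\AAA\big(I\lor\pth{\proc^{-1}}\true\big)$,
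  \item $\AAA\neg\big(t\land\pth{\proc}t'\big)$ for all
    $t,t'\in\Lambda$ such that the target of $t$ is not the source of
    $t'$,
  \item $\AAA\neg\big(t\land\pth{\msg}t'\big)$ for all $t,t'\in\Lambda$
    with different contents,
  \item $\bigvee_{(f_p)_p\in F}\bigwedge_p
    \AAA\big(\neg\Lambda_p\lor\pth{\proc^\ast}\Lambda_{p,f_p}\big)$.
  \end{itemize}
  For the strict version of acceptance, write $\proc;\proc^\ast$ instead
  of $\proc^\ast$. Take the conjunction of these formulas with
  $\varphi$, in which every atom $\sigma$ is replaced by the set
  $\act^{-1}(\sigma)$. This formula has polynomial size, and
  Prop.~\ref{prop:upper} gives the upper bound.

  For hardness, consider the CFM with one state per process, one message
  content, all possible transitions, and $F\neq\emptyset$. In both
  versions, it accepts every MSC whose processes are all infinite. So
  Lemma~\ref{lem:lower} and (F4) apply again.
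\end{proof}

A global formula can be negated by exchanging $\land$ with $\lor$ and
$\EE$ with $\AAA$ and negating the quantified local formulas. As PSPACE
is closed under complement, it is thus also PSPACE-complete to decide
whether \emph{every} existentially $B$-bounded MSC from $L(\Cc)$
satisfies $\varphi$.

\section{Open Questions}

Our proof uses the channel bound from its first reduction on. It
therefore does not replace the translation of formulas into automata on
unbounded MSCs that is developed in \cite{Men13}, and it does not
address the questions about expressive power raised there. In
particular, it gives no indication of whether every CRPDL formula has an
equivalent CFM, as every formula of the logic of \cite{BKM10} does.

\end{document}
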